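# Stationary equilibrium in an incomplete-market economy with many consumption goods and no upper bound on savings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an exchange economy in which a continuum of agents trade many consumption goods and self-insure with a risk-free bond. Light (2023) proved that a competitive stationary equilibrium (CSE) exists when savings are capped, endowments are i.i.d., and the discount factor exceeds $1/2$. We remove these three restrictions, together with differentiability and the Inada conditions. Our one added hypothesis is a condition on marginal utility at high spending, which is automatic unless utility approaches a finite supremum exponentially fast. For homothetic preferences no weaker condition on high spending suffices: whenever ours fails, changing utility on a bounded set produces an economy with no CSE. We also prove that there is at most one CSE for all smooth homothetic preferences with convex marginal utility, whatever the degree of risk aversion, when income is i.i.d. and log-concave. Homotheticity and independence alone do not give uniqueness, as we show by an economy with three endowment levels and at least three equilibria.

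## 1 Introduction

We study the version of the Bewley (1986) and Huggett (1993) economy introduced by Light (2023). In every period each agent receives a random vector of goods, buys a consumption bundle, and borrows or lends through a single bond. A competitive stationary equilibrium (CSE) consists of goods prices, an interest rate, optimal decisions and an invariant wealth distribution at which all markets clear.

Light proves existence after placing a price-dependent cap on savings. He remarks that known results on the individual problem allow a cap that does not bind. Those results hold at given prices, however. Equilibrium prices depend on the cap, and his proof uses the cap to control excess demand near the boundary of the price simplex.

The existence results without a cap that we know of have one consumption good (Açıkgöz, 2018; Zhu, 2020; Ma, Stachurski and Wu, 2026). Wealth is typically bounded by assuming that absolute risk aversion vanishes at infinity, following Schechtman and Escudero (1977) and Rabault (2002). In continuous time, Höfer (2025) assumes that $u'(c)/u'(c+L)\to1$ for every $L$.

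Our contributions are as follows.

**Existence.** Theorem 1 gives a CSE without a cap. It allows any discount factor, persistent endowments, and preferences that are neither smooth nor homothetic. We need the ratio of marginal utilities above to approach one only along a subsequence. Theorem 2 shows that this requirement is exact in the homothetic class. It is known that wealth can diverge at given prices under exponential utility (Schechtman and Escudero, 1977). Theorem 2 gives economies in which no prices clear the markets.

**Uniqueness.** The standard conditions for a unique stationary equilibrium require relative risk aversion of at most one (Light, 2020, 2023; Achdou et al., 2022), or exponential utility without a borrowing limit (Toda, 2017). See Toda and Walsh (2024) for a survey, and Pröhl (2018) for recursive equilibria. Light (2023) asks whether his result extends beyond CES utility. Theorem 3 extends it to every smooth homothetic utility with convex marginal utility, provided that income is log-concave. Proposition 1 shows that it does not extend to all homothetic utilities under finitely supported i.i.d. endowments. The analytic examples of multiplicity in Toda (2017) and Walsh (2026) use serially dependent income.

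**Comparative statics.** Under the hypotheses for existence and uniqueness, scaling up endowment risk leaves goods prices unchanged and weakly lowers the interest rate (Theorem 4).

Section 2 describes the economy, Section 3 states the results, and Section 4 lists what remains open. The proofs are in the Appendix.

## 2 The model

There are $n\ge1$ goods and a unit mass of agents, who are ex-ante identical until Section 3.4. The discount factor is $\beta\in(0,1)$, and $\rho=1/\beta-1$.

Each agent has an exogenous state $\sigma_t$ in a finite set $\Sigma$ and an endowment $y_t$. Given the past, the law of $(\sigma_{t+1},y_{t+1})$ depends only on $\sigma_t$, and the chain $(\sigma_t)$ is irreducible. Under the stationary law, $y_t$ has mean $\bar y$ and compact support $Y\subset\mathbb R^n_{++}$. Endowments are i.i.d. when $\Sigma$ is a single point.

Given goods prices $p\gg0$ and an interest rate $r>0$, put
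$$R=1+r,\qquad \theta=\beta R,\qquad \ell(p)=\min_{y\in Y}p\cdot y,\qquad \eta_t=p\cdot y_t-\ell(p)\ge0 .$$
As in Light (2023), debt cannot exceed $\ell(p)/r$. Following Aiyagari (1994), we measure wealth $w$ and savings $s$ from this limit. With $c_t$ denoting spending, the budget constraint is
$$s_t=w_t-c_t,\qquad w_{t+1}=Rs_t+\eta_{t+1},\qquad 0\le c_t\le w_t. \tag{1}$$
Savings have no upper bound. An agent maximizes $\mathbb E\sum_t\beta^tU(x_t)$, where $p\cdot x_t=c_t$. We maintain two assumptions.

**Assumption 1.** The function $U:\mathbb R^n_+\to[-\infty,\infty)$ is continuous, nondecreasing and concave. The set $X=\{x:U(x)>U(0)\}$ contains $\mathbb R^n_{++}$, and $U$ is strictly concave on $X$.

**Assumption 2.** There is no $p\in\mathbb R^n_+\setminus\{0\}$ for which $\sum_{t\ge1}\beta^t p\cdot y_t$ is almost surely a function of $\sigma_0$.

For i.i.d. endowments, Assumption 2 says that $p\cdot y$ is never constant. This holds in Light's model, where one realization of the endowment strictly dominates the others.

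By Assumption 1, $U$ is strictly increasing on $X$. Spending $c$ buys a unique optimal bundle $x^*(c,p)$, which is continuous in $(c,p)$. The indirect utility $u_p(c)=U(x^*(c,p))$ is finite, strictly increasing and strictly concave for $c>0$. We write $u_p'$ for its right derivative.

### 2.1 Competitive stationary equilibrium

**Definition 1.** A CSE consists of prices $p\gg0$ and $r>0$, a savings policy $g(w,\sigma)$, and a distribution $\mu$ on $\mathbb R_+\times\Sigma$ such that:

(i) saving $g$ and spending $c=w-g$ is optimal, with finite value, from every $w>0$;

(ii) $\mu$ is invariant under (1);

(iii) $\int x^*(c,p)\,d\mu=\bar y$;

(iv) $\int g\,d\mu=\ell(p)/r$, that is, net bond holdings are zero.

Multiplying $p$ by a constant only changes the unit of account, and we identify equilibria that differ in this way.

For an invariant $\mu$ with finite mean, define
$$\zeta=\int x^*\,d\mu-\bar y,\qquad B=\int g\,d\mu-\ell(p)/r .$$
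Taking expectations in (1) gives Walras' law,
$$p\cdot\zeta=rB. \tag{2}$$

## 3 Main results

### 3.1 Existence of a CSE

We use the following flatness condition:
$$\liminf_{c\to\infty}\frac{u_p'(c)}{u_p'(c+L)}=1\qquad\text{for every }p\gg0\text{ and }L>0. \tag{F}$$

**Theorem 1.** *If (F) holds, there is a CSE in which $0<r<\rho$ and $\mu$ has bounded support.*

Since wealth is bounded, the same prices and distribution form an equilibrium under every sufficiently high cap.

**Remark 1.** Condition (F) can be checked without computing $u_p$. If it fails at some $p$, then $u_p'$ decays exponentially. Writing $\mathbf 1=(1,\dots,1)$, we have
$$U\big(c\mathbf 1/(p\cdot\mathbf 1)\big)\le u_p(c)\le U\big(c\mathbf 1/\min_ip_i\big).$$
It follows that $U$ is bounded above and that $\sup U-U(t\mathbf 1)=O(e^{-\varepsilon t})$ for some $\varepsilon>0$. Thus (F) holds whenever $U$ is unbounded above or approaches its supremum at no exponential rate.

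The proof bounds wealth by the cost of a deterministic spending plan. It then controls the three boundaries $r\to0$, $r\to\rho$ and $p_i\to0$ separately. The invariant distribution need not be unique.

We call $U$ *homothetic* if $U=v\circ G$, where:

- $v$ is strictly increasing and strictly concave on $(0,\infty)$, with $v(0)=v(0+)$;
- $G:\mathbb R^n_+\to\mathbb R_+$ is continuous, nondecreasing, homogeneous of degree one, positive on $\mathbb R^n_{++}$, and strictly quasiconcave where it is positive.

Such a $U$ satisfies Assumption 1, and (F) is then a condition on $v$ alone. We call $v$ *regular* if it is continuously differentiable with $v'(0)=\infty$ and $v'(\infty)=0$.

**Theorem 2.** *Fix $\beta$, $G$, and a continuously differentiable $v$ that violates (F). There are a regular $\tilde v$, finite at zero and equal to $v$ outside a bounded set, and a two-valued i.i.d. endowment, such that the economy with $U=\tilde v\circ G$ has no CSE.*

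Hence, in this class, a hypothesis on the behavior of $v$ at infinity guarantees existence if and only if it implies (F). Taking $G$ to be CES and $\beta>1/2$ shows that Light's existence theorem becomes false if the cap is simply deleted.

### 3.2 Uniqueness of a CSE

**Theorem 3.** *Let $U=v\circ G$, where $v$ is regular, $v'$ is convex, and $G$ has gradient $p^*$ at $\bar y$. Suppose that endowments are i.i.d. and that $p^*\cdot y$ has a log-concave density. Then there is at most one CSE. If (F) holds, there is exactly one.*

The theorem restricts neither the size nor the monotonicity of risk aversion. The distributional hypothesis holds whenever $y$ has a log-concave density (Prékopa, 1973), for example a uniform or truncated normal density on a convex body. It excludes finite supports, so Theorem 3 does not contain Light's CES result.

The usual proof of uniqueness shows that savings increase with $r$. We show instead that long-run mean spending does. Raising $R$ with $\beta R$ fixed spreads out marginal utility, and spending is a convex function of marginal utility. Raising $\beta$ with $R$ fixed increases wealth.

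The convexity and log-concavity hypotheses cannot both be dropped.

**Proposition 1.** *Let $\beta=3/5$. For every $G$ there are a regular $v$ satisfying (F) and a three-valued i.i.d. endowment for which the economy has at least three CSE.*

### 3.3 The prices of goods and endowment risk

**Theorem 4.** *Assume (F) and the hypotheses of Theorem 3. Replace $y$ by $\bar y+\lambda(y-\bar y)$, where $\lambda>1$ and the new support lies in $\mathbb R^n_{++}$. Then the equilibrium prices of goods are unchanged, and the equilibrium interest rate does not rise.*

### 3.4 Ex-ante heterogeneous agents

Theorem 1 also holds with finitely many types of positive mass. Each type may have its own utility, endowment process and discount factor, provided that it satisfies Assumptions 1 and 2 and (F).

Let $\rho$ be the smallest rate of time preference, and use one distribution per type in the proof. Lemma 3 applies to every type. Lemma 4 applies to the most patient type, while the debts of the others stay bounded as $r\to\rho$. Lemma 5 applies to any one type. The rest of the proof is unchanged.

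## 4 Final remarks

The cap on savings is unnecessary under (F), and without (F) its removal can destroy equilibrium. Three questions remain open. We have proved the sharpness of (F) only for homothetic preferences. We do not know whether just one of the convexity and log-concavity hypotheses in Theorem 3 would suffice. We also have no uniqueness result for non-homothetic preferences.

## A Appendix

### A.1 The agent's problem

Put $\kappa=r/R$, and let $\Delta>0$ be an upper bound on $\eta$. One $\Delta$ serves for all $p$ in the unit simplex. For $m\in[0,\infty]$, the spending level at which marginal utility is $m$ is
$$I_p(m)=\inf\{c>0:u_p'(c)\le m\}\in[0,\infty].$$
It is nonincreasing in $m$, with $I_p(\infty)=0$ and $I_p(u_p'(c))=c$. Since $u_p$ is strictly concave and continuous in $p$, the map $(p,m)\mapsto I_p(m)$ is continuous. We omit $p$ when it is fixed.

**Lemma 1.** *Let $\theta<1$.*

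*(i) The value function $V(w,\sigma)$ is finite, strictly increasing and strictly concave for $w>0$. The optimal policy $g$ is unique and continuous in $(w,p,r)$. Both $g$ and $c=w-g$ are nondecreasing in $w$.*

*(ii) Let $M^+\le M^-$ be the right and left derivatives of $V$ in $w$, with $M^+(0,\sigma)=M^+(0+,\sigma)$. Then $c=I(M^+)$, and also $c=I(M^-)$ if $w>0$. Along optimal paths,*
$$M^+_t\ge\theta\,\mathbb E_tM^+_{t+1},\qquad\text{and}\qquad M^-_t\le\theta\,\mathbb E_tM^-_{t+1}\ \text{ if }s_t>0. \tag{3}$$

*Proof.* (i) For $\varepsilon>0$, the utility $u(\cdot+\varepsilon)$ is continuous and grows at most linearly. Since $w_{t+1}+\Delta/r\le R(w_t+\Delta/r)$, its Bellman operator is a contraction of modulus $\theta$ in the norm $\sup|f|/(w+\Delta/r)$. Its value function $V^\varepsilon$ is therefore the limit of value iteration, is concave in $w$, and is continuous in $(w,p,r)$.

Extra wealth $\varepsilon/\kappa$ finances extra spending $\varepsilon$ forever. Hence $V(w)\ge u(\kappa w)/(1-\beta)$, and for $w>\varepsilon/\kappa$,
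$$V^\varepsilon(w-\varepsilon/\kappa)\le V(w)\le V^\varepsilon(w).$$
On $w>0$ the concave functions $V^\varepsilon$, $\varepsilon\le1$, are locally uniformly bounded, hence locally equi-Lipschitz in $w$. They therefore decrease to $V$ locally uniformly in $(w,p,r)$.

If $u(0)$ is finite we may take $\varepsilon=0$ throughout. Otherwise $V^\varepsilon(w)\le u(w+\varepsilon)+\text{const}$ near $w=0$. In both cases $V$ is continuous into $[-\infty,\infty)$ and satisfies the Bellman equation.

The maximand in that equation is jointly upper semicontinuous, and strictly concave in $s$ where finite. Its maximizer $g$ is therefore unique and continuous. It is optimal because $\limsup_t\beta^t\mathbb EV(w_t,\sigma_t)\le0$. Concavity of the two terms of the maximand makes $g$ and $c$ nondecreasing. Optimal plans from different wealth levels differ, which gives strict concavity of $V$.

(ii) Additional wealth can be spent or saved. Thus $M^+\ge u'(c)$, and the first inequality in (3) holds. At $w=0$ both follow by monotone limits. A small loss of wealth can be taken from spending if $c>0$, and from savings if $s>0$. Thus $M^-\le u'(c-)$ when $c>0$, and the second inequality in (3) holds. The bounds by $u'(c)$ and $u'(c-)$ give the formulas for $c$. ∎

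**Lemma 2.** *Let $\theta<1$ and $I(m)<\infty$, and put $\overline W(m)=\sum_{j\ge0}R^{-j}I(m\theta^{-j})$.*

*(i) If $w\ge\overline W(m)$, then $c(w,\sigma)\ge I(m)$. Moreover, $c(w,\sigma)\ge\kappa w$ for all $w$.*

*(ii) If $I(m)-I(m/\theta)>\Delta$, then an invariant distribution exists, and every invariant distribution is supported in $[0,\overline W(m)]\times\Sigma$.*

*Proof.* (i) Note that $\overline W(m)=I(m)+\overline W(m/\theta)/R$. Suppose that $w_0>\overline W(m)$ and $M^-(w_0,\sigma_0)>m$. Then $c_0\le I(m)$, so $s_0>0$. By (3), some successor state satisfies $M^-(w_1,\sigma_1)>m/\theta$. It also satisfies
$$w_1-\overline W(m/\theta)\ge R\,\big(w_0-\overline W(m)\big).$$
Iterating produces states with $w_t\ge w_0-\overline W(m)>0$ and $M^-(w_t,\sigma_t)>m\theta^{-t}$. This is impossible, because $M^-$ is bounded when $w$ is bounded away from zero.

So $M^-\le m$ and $c\ge I(m)$ whenever $w>\overline W(m)$. Continuity covers $w=\overline W(m)$. The last claim follows because $\overline W(m)\le I(m)/\kappa$ and $I$ takes every value in $(0,\infty)$.

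(ii) Put $w^*=\overline W(m)$, and note that $w^*>\Delta$. If $w_t\le w^*$, then
$$w_{t+1}\le R\big(w^*-I(m)\big)+\Delta=\overline W(m/\theta)+\Delta<w^*,$$
because $\overline W(m)-\overline W(m/\theta)\ge I(m)-I(m/\theta)$. Thus $[0,w^*]\times\Sigma$ is a compact absorbing set for a Feller chain, and it carries an invariant distribution.

Now take any stationary solution and let $A_t=\{w_t>w^*\}$. We have $A_1\subset A_0$, so the two events agree almost surely. On $A_1$ we have $s_0>0$. By (3) and stationarity,
$$\mathbb E[M_0^-;A_0]\le\theta\,\mathbb E[M_1^-;A_1]=\theta\,\mathbb E[M_0^-;A_0].$$
Since $M_0^-$ is positive and bounded on $A_0$, this event is null. ∎

### A.2 The existence of a competitive stationary equilibrium

Let $\mathbf P=\{p\gg0:\sum_ip_i=1\}$.

**Lemma 3.** *Assume (F). Let $Q\subset\mathbf P$ be compact, and let $r_2<\rho$. There is a nonincreasing finite function $\bar w(r)$, with $r\bar w(r)\to0$ as $r\to0$, such that for $p\in Q$ and $0<r\le r_2$ invariant distributions exist and are all supported in $[0,\bar w(r)]\times\Sigma$.*

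*Proof.* By compactness it suffices to work near one price vector $p$. Put $\theta_2=\beta(1+r_2)$. By (F), there is $c>0$ such that $m=u_p'(c+\Delta+1)$ satisfies $m/\theta_2>u_p'(c)$. Hence $I_p(m)-I_p(m/\theta_2)>\Delta$.

This inequality persists for $q$ in a compact neighborhood $Q'$ of $p$, on which $I_q(m)$ is bounded. Lemma 2 then gives the bound
$$\bar w(r)=\sum_{j\ge0}R^{-j}\max_{q\in Q'}I_q(m\theta_2^{-j}).$$
The maxima tend to zero as $j\to\infty$, so $r\bar w(r)\to0$. ∎

The next lemma uses the supermartingale property of marginal utility, as in Chamberlain and Wilson (2000).

**Lemma 4.** *Let $p_k\to p\gg0$ and $r_k\uparrow\rho$, and let $\mu_k$ be invariant at $(p_k,r_k)$. Then $\int g\,d\mu_k\to\infty$.*

*Proof.* Consider a stationary solution, and put $N_t=M_t^+/(1+M_t^+)\in[0,1]$. By (3) and Jensen's inequality,
$$\mathbb E_0N_1\le N_0/\theta\le N_0+(1/\theta-1).$$
Stationarity then gives
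$$\mathbb E(N_1-N_0)^2=2\,\mathbb E\big[(1-N_0)(N_1-N_0)\big]\le2(1/\theta-1). \tag{4}$$

Suppose that mean savings are bounded along a subsequence. The laws of the processes $(w_t,c_t,N_t,\sigma_t,y_t)_{t\ge0}$ are then tight. Any weak limit is stationary and satisfies (1) with $R=1/\beta$.

In the limit, $N_t=N_0$ by (4), and $c_t=I_p(N_t/(1-N_t))$ by continuity of $I$. So $c_t=c_0$ for all $t$. Since $\beta^tw_t\to0$ in probability, (1) yields
$$\sum_{t\ge1}\beta^t\eta_t=\frac{c_0}{1-\beta}-w_0 .$$
Given $\sigma_0$, future endowments are independent of $(w_0,c_0)$. This property passes to the limit because $\Sigma$ is finite. The left side is therefore a function of $\sigma_0$, contrary to Assumption 2. ∎

**Lemma 5.** *There are $\underline c,\delta>0$ such that $\mu(c\ge\underline c)\ge\delta$ for every $p\in\mathbf P$, every $r\in(0,\rho)$, and every invariant $\mu$.*

*Proof.* By Assumption 2 and compactness of the closed simplex, there is $C>0$ with $\mathbb E\eta\ge2C$ for all $p\in\mathbf P$. Let $w_*$ be the least $w$ with $\max_\sigma c(w,\sigma)=C$. It exists by Lemma 2(i). Let $\sigma_*$ attain the maximum.

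Put $\tilde w_t=\min\{w_t,w_*\}$. Monotonicity of $g$ gives $s_t\ge\tilde w_t-C$, and hence
$$\tilde w_{t+1}\ge\tilde w_t-C+\eta_{t+1}-\Delta\,1\{w_{t+1}\ge w_*\}.$$
Taking stationary expectations yields $\Pr(w_0\ge w_*)\ge C/\Delta$.

Let $J=|\Sigma|$ and $\underline c=C/J$. By irreducibility, there is $q>0$ such that from any state the chain visits any given state at some date $j<J$ with probability at least $q$.

Suppose that $w_0\ge w_*$, that $\sigma_j=\sigma_*$ for some $j<J$, and that $c_i<\underline c$ for all $i<j$. Then $w_j\ge w_*-j\underline c$. Spending is nondecreasing and 1-Lipschitz in wealth, so $c_j\ge C-j\underline c\ge\underline c$.

Thus one of $c_0,\dots,c_{J-1}$ is at least $\underline c$ with probability at least $qC/\Delta$. Take $\delta=qC/(J\Delta)$. ∎

**Proof of Theorem 1.**

*Step 1.* There is a compact set $Q\subset\mathbf P$ such that
$$\mathbf 1\cdot x^*(c,p)>\mathbf 1\cdot\bar y/\delta\qquad\text{for all }c\ge\underline c\text{ and }p\in\mathbf P\setminus Q .$$
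Otherwise there are $p_k\to p$ with $p_j=0$ for some $j$, and $c_k\ge\underline c$, such that $x_k=x^*(c_k,p_k)$ converges to some $x$. Then $p\cdot x\ge\underline c$ and $U(x)\ge U(\underline c\mathbf 1)>U(0)$. Let $e_j$ be the $j$th unit vector. For $t<1$ close to one, the bundle $t(x+e_j)$ is strictly better than $x$. For large $k$ it is both better than $x_k$ and cheaper at $p_k$, a contradiction.

*Step 2.* Choose $\varepsilon>0$ so that $Q$ lies in the relative interior of $\mathbf P_\varepsilon=\{p\in\mathbf P:\min_ip_i\ge\varepsilon\}$. By Lemma 4, there is $r_2<\rho$ at which $B>0$ for every $p\in\mathbf P_\varepsilon$ and every invariant $\mu$. By Lemma 3, there is $r_1\in(0,r_2)$ at which $B<0$ for all such $p$ and $\mu$.

For prices in $\mathbf P_\varepsilon\times[r_1,r_2]$, all invariant distributions lie in the weakly compact convex set $\mathcal M$ of distributions on $[0,\bar w(r_1)]\times\Sigma$.

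*Step 3.* We let an auctioneer choose prices, as in Arrow and Debreu (1954). For $(p,r,\mu)\in\mathbf P_\varepsilon\times[r_1,r_2]\times\mathcal M$, compute $\zeta$ and $B$. Assign to this point all $(p',r',\mu')$ such that:

- $p'$ maximizes $p'\cdot\zeta$ on $\mathbf P_\varepsilon$;
- $r'$ minimizes $r'B$ on $[r_1,r_2]$;
- $\mu'$ is invariant at $(p,r)$.

The values are nonempty and convex. The graph is closed because $g$ and $x^*$ are continuous. The Kakutani–Fan–Glicksberg theorem gives a fixed point.

*Step 4.* At the fixed point, $B>0$ would force $r=r_1$, and $B<0$ would force $r=r_2$. Both contradict Step 2. So $B=0$, and $p\cdot\zeta=0$ by (2).

Comparing $p$ with $\mathbf 1/n$ gives $\int\mathbf 1\cdot x^*\,d\mu\le\mathbf 1\cdot\bar y$. Lemma 5 and Step 1 now imply $p\in Q$. Thus $p$ maximizes a linear function at a relative interior point of $\mathbf P_\varepsilon$, so the coordinates of $\zeta$ are equal. Since $p\cdot\zeta=0$, they all vanish. ∎

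### A.3 Homothetic preferences and nonexistence

In the rest of the Appendix, $U$ is homothetic and endowments are i.i.d.

**Lemma 6.** *Let $v$ be regular. In every CSE, $r<\rho$ and $p$ is proportional to a supergradient of $G$ at $\bar y$. If $p$ is such a supergradient, then $u_p=v$. In that case $(p,r)$, with $r<\rho$, are equilibrium prices exactly when $r\int g\,d\mu=\ell(p)$ for some invariant $\mu$.*

*Proof.* Demand is linear in spending. Goods therefore clear exactly when $\bar y=x^*(p\cdot\bar y,p)$ and $\int c\,d\mu=p\cdot\bar y$. Normalize $p\cdot\bar y=G(\bar y)$. The first condition then says that $G(x)\le p\cdot x$ for all $x$, so that $p$ is a supergradient and $u_p=v$. By (2), the second condition is equivalent to bond market clearing.

Suppose that $\theta\ge1$. Postponing a little spending by one period shows that $v'(c_t)\ge\mathbb E_tv'(c_{t+1})$. The identity in (4), with $v'(c_t)$ in place of $M_t^+$, makes $c_t$ constant along stationary paths. Then $\sum_{t\ge1}R^{-t}\eta_t=c_0/\kappa-w_0$. This is impossible for nondegenerate i.i.d. income. ∎

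For regular $v$ and $\theta<1$, Lemmas 1 and 2 show that $M=V'=v'(c)$ exists. It is a decreasing bijection of $(0,\infty)$. With $\overline M(k)=\mathbb EM(k+\eta)$, (3) becomes
$$M(w)\ge\theta\,\overline M(Rg(w)),\qquad\text{with equality if }g(w)>0. \tag{5}$$

In both of our examples we take $y=(\ell+\eta)\mathbf 1/G(\mathbf 1)$, where $\ell>0$ and $\eta$ is a scalar random variable with minimum zero. Every supergradient $p$ then gives $p\cdot y=\ell+\eta$. The problem (1) does not involve $\ell$, so we may choose $\ell$ last.

**Proof of Theorem 2.** Since (F) fails, there are $L$ and $c_1$ such that $v'(c+L)\le v'(c)/2$ for $c\ge c_1$. Let $\theta_0$ and $\kappa_0$ be the values of $\theta$ and $\kappa$ at $r_0=\rho/2$. Take an integer $d$ with $2^d\ge2/\beta$, and put
$$\Lambda=1+L/\kappa_0,\qquad\Delta=3d\Lambda,\qquad c_2=\max\{c_1,\Delta+3\}.$$
Let $\eta$ equal $0$ or $\Delta$ with equal probabilities. Choose a regular $\tilde v$, finite at zero and equal to $v$ on $[c_2,\infty)$, with $\tilde v'(1)<\tilde v'(\Delta+2)/\theta_0$.

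*Step 1.* Let $r\le r_0$. Lemma 2(ii) applies with $m=\tilde v'(\Delta+2)$. Every invariant $\mu$ therefore satisfies $r\int g\,d\mu\le(\Delta+2)/\beta$.

*Step 2.* Let $r_0\le r<\rho$. Since $\overline M(0)=\infty$, (5) holds with equality. Thus
$$M(w_{t+1})\le2^dM(w_t),\qquad \tilde v'(w)\le M(w)\le\tilde v'(\kappa_0w).$$
Put $L_0=c_2+L$. Choose an integer $T$ and then a number $\omega$, both independent of $r$, such that
$$(1+r_0)^T\ge1+L_0/\kappa_0,\qquad 2^{dT}\tilde v'(\kappa_0\omega)\le\tilde v'(c_2).$$
We claim that
$$M(w+\Lambda)\le M(w)/2\qquad\text{for }w\ge\omega. \tag{6}$$

Suppose that (6) fails at $w_0$, and put $\hat w_0=w_0+\Lambda$. By (5), if $M(\hat w_t)>M(w_t)/2$, the same inequality holds in the next period under one of the two shocks. We obtain two optimal paths, driven by the same shocks, with $\tilde v'(\hat c_t)>\tilde v'(c_t)/2$ for all $t$.

It follows that $\hat c_t-c_t\le L_0$ for all $t$. For $t\le T$, the choice of $\omega$ gives $c_t\ge c_2$, so $\hat c_t-c_t\le L$. The gap $l_t=\hat w_t-w_t$ satisfies $l_{t+1}=R(l_t-\hat c_t+c_t)$. Hence $l_T-L/\kappa\ge R^T$, and then $l_t-L_0/\kappa\ge R^{t-T}$ for $t\ge T$. But $c\ge\kappa w$ implies $\hat w_t\le\hat w_0+t\Delta$. This contradiction proves (6).

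*Step 3.* Choose $\omega'$, independent of $r$, with $2^d\tilde v'(\kappa_0\omega')\le\tilde v'(\omega)$. If $w\ge\omega'$, then $M(Rg(w))\le2^dM(w)\le M(\omega)$, so $Rg(w)\ge\omega$. The low shock multiplies $M$ by at most $2^d$. By (6), the high shock multiplies it by at most $2^{-2d}$.

While wealth stays at or above $\omega'$, the change in $\log_2M(w_t)$ is therefore bounded above by a random walk with equally likely steps $d$ and $-2d$. With positive probability this walk stays nonpositive and tends to $-\infty$. Thus $w_t\to\infty$ with positive probability from every $w_0\ge\omega'$. A stationary process cannot do this, so every invariant distribution is supported in $[0,\omega']$.

Choose $\ell>\max\{(\Delta+2)/\beta,\ \rho\omega'\}$. By Lemma 6, there is no CSE. ∎

### A.4 The uniqueness of a competitive stationary equilibrium

By Lemma 6 we may fix $p=p^*$. Then $\eta$ has a log-concave density $f$, whose support we denote by $[0,\Delta]$. In this section $R>1$ and $\theta\in(0,1)$ are separate parameters, with $\beta=\theta/R$.

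Call a function $h$ on $(0,\infty)$ *up-crossing* if $h(w)\ge0$ implies $h(w')\ge0$ for all $w'>w$. The next lemma is the classical variation-diminishing property (Karlin, 1968).

**Lemma 7.** *Let $\nu$ be an atomless, locally finite measure on $(0,\infty)$ that charges every open interval. If $h$ is measurable, locally bounded and up-crossing, then $k\mapsto\int h(w)f(w-k)\,\nu(dw)$ is up-crossing.*

*Proof.* Let $w_0=\inf\{w:h(w)\ge0\}$. Suppose that the integral is nonnegative at $k$, so that $w_0<k+\Delta$, and let $k'>k$. If $w_0\le k'$, the integrand at $k'$ is nonnegative. Otherwise put $a=f(w_0-k')/f(w_0-k)>0$. By log-concavity, $f(w-k')-af(w-k)$ is nonpositive for $w<w_0$ and nonnegative for $w>w_0$. The integral at $k'$ is therefore at least $a$ times the integral at $k$. ∎

The following comparison is the main step. It uses two known consequences of log-concavity, which we prove in the form needed. Convolution preserves the dispersive order (Lewis and Thompson, 1981), and it preserves comparative risk aversion (Jewitt, 1987).

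**Lemma 8.** *Two agents have the same $\theta$ and the same income distribution. Agent 1 has return $R_1$ and utility $v$. Agent 2 has return $R_2\ge R_1$ and utility $v(\lambda\,\cdot)/\lambda$, where $\lambda\ge1$. Both start with zero savings. Then, for every $t\ge1$ and every convex nonincreasing $\varphi\ge0$,*
$$\mathbb E\varphi(M_1(w_{1,t}))\le\mathbb E\varphi(M_2(w_{2,t})).$$

*Proof.* For a continuous, strictly decreasing marginal value $M$ that vanishes at infinity, define
$$W(m)=\inf\{w>0:M(w)\le m\},\qquad K(m)=\inf\{k>0:\overline M(k)\le m\}.$$
An agent whose marginal value is $m$ spends $I(m)$ and carries $K(m/\theta)$ into the next period. One step of value iteration therefore replaces $W$ by
$$I(m)+K(m/\theta)/R. \tag{7}$$

*Step 1. The functions $W_1-W_2$ and $K_1-K_2$ are nonnegative and nonincreasing.* Suppose first that $W_1-W_2$ has these properties. Then $M_1\ge M_2$, so $K_1\ge K_2$. For $d\ge0$, put $h_d(w)=M_1(w+d)-M_2(w)$. We have $h_d(w)\ge0$ exactly when $W_1-W_2\ge d$ at the point $M_2(w)$. So $h_d$ is up-crossing. By Lemma 7, so is $\overline M_1(k+d)-\overline M_2(k)$.

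If $K_2(m)>0$, apply this with $k=K_2(m)$ and $d=K_1(m)-K_2(m)$. It gives $K_1(m')-K_2(m')\ge d$ for all $m'<m$. Where $K_2=0$, the difference equals $K_1$. Thus $K_1-K_2$ is nonincreasing.

The agents' inverse marginal utilities are $I$ and $I/\lambda$. After applying (7), the new difference is
$$(1-1/\lambda)I(m)+\frac{(K_1-K_2)(m/\theta)}{R_2}+\Big(\frac1{R_1}-\frac1{R_2}\Big)K_1(m/\theta),$$
which is again nonnegative and nonincreasing.

Apply this induction with $v(\cdot+\varepsilon)$ in place of $v$, so that $(I-\varepsilon)^+$ replaces $I$, starting from the one-period problems. All iterates are strictly concave and continuously differentiable. By the proof of Lemma 1, a diagonal sequence of them converges to the true value functions. The maximizers $W_i(m)$ of $V_i(w)-mw$ converge as well, by strict concavity. This proves Step 1.

Let $\mathcal C$ be the set of nonnegative, convex, nonincreasing Lipschitz functions on $(0,\infty)$, extended to $m=\infty$ by continuity. The process $M_i(w_{i,t})$ is a Markov chain with transition operator
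$$T_i\varphi(m)=\Phi_i(K_i(m/\theta)),\qquad\Phi_i(k)=\mathbb E\varphi(M_i(k+\eta)).$$
Starting with zero savings corresponds to $m=\infty$.

*Step 2. $T_1\varphi\le T_2\varphi$ for $\varphi\in\mathcal C$.* Fix $m<\infty$. Put $k_i=K_i(m/\theta)$ and $X_i=M_i(k_i+\eta)$. Since $\mathbb EX_i=\min\{m/\theta,\overline M_i(0)\}$, we have $\mathbb EX_1\ge\mathbb EX_2$.

The difference $X_1-X_2=h_{k_1-k_2}(k_2+\eta)$ is up-crossing in $\eta$. With $\varphi'$ the right derivative, the weight $\psi=-\varphi'(X_1)$ is nonnegative and nondecreasing in $\eta$. So there is a constant $\psi_0\ge0$ with $(\psi-\psi_0)(X_1-X_2)\ge0$. By convexity,
$$\mathbb E[\varphi(X_2)-\varphi(X_1)]\ge\mathbb E[\psi\,(X_1-X_2)]\ge\psi_0\,\mathbb E[X_1-X_2]\ge0 .$$
The case $m=\infty$ follows by continuity.

*Step 3. $T_1$ maps $\mathcal C$ into itself.* Let $\nu=-dM_1$ and $\psi(w)=-\varphi'(M_1(w))$. By Fubini's theorem, $\overline M_1$ and $\Phi_1$ are locally absolutely continuous on $k>0$. Their derivatives are $-Z(k)$ and $\tilde\psi(k)Z(k)$, where
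$$Z(k)=\int f(w-k)\,\nu(dw),\qquad\tilde\psi(k)=\frac1{Z(k)}\int\psi(w)f(w-k)\,\nu(dw).$$
Lemma 7, applied to $\psi-a$ for every constant $a$, shows that $\tilde\psi$ is nondecreasing. It is also nonnegative and bounded.

The function $\Phi_1\circ K_1$ has slope $-\tilde\psi(K_1(x))$ for $x<\overline M_1(0)$, and slope zero beyond that point. This slope is bounded, nonpositive and nondecreasing in $x$. Hence $T_1\varphi\in\mathcal C$.

Steps 2 and 3 give, by induction,
$$T_1^t\varphi\le T_2T_1^{t-1}\varphi\le T_2^t\varphi .$$
Evaluate this at $m=\infty$. A general $\varphi$ is an increasing limit of members of $\mathcal C$. ∎

**Proof of Theorem 3.**

*Step 1. There is at most one invariant distribution.* If $g(w)>0$, then (5) gives $M(w)<M(Rg(w))$. Hence $Rg(w)<w$ for all $w>0$, and the iterates of the continuous map $Rg$ tend to zero. Small shocks have positive probability, so from any initial wealth there is $t$ with $\Pr(Rs_t<\Delta/2)>0$.

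Every invariant distribution therefore charges every subset of $(\Delta/2,\Delta)$ of positive Lebesgue measure. No two of them are mutually singular, which implies that there is at most one.

*Step 2. Long-run means.* Starting from zero savings, $w_t$ is stochastically increasing in $t$. Put $S(R,\theta)=\lim_t\mathbb Es_t$.

If $S<\infty$, the law of $w_t$ converges to an invariant distribution. Conversely, an invariant distribution dominates the law of every $w_t$. It is therefore their limit, and its mean savings equal $S$. In all cases, using $c\ge\kappa w$ when $S=\infty$,
$$\lim_t\mathbb Ec_t=\mathbb E\eta+rS(R,\theta). \tag{8}$$

*Step 3. Raising the return.* Let $r_1<r_2<\rho$, $R_i=1+r_i$ and $\theta_i=\beta R_i$. Suppose that $S(R_1,\theta_1)>0$ and $S(R_2,\theta_2)<\infty$. Since $v'$ is convex and decreasing, so is its inverse $I$. Lemma 8 with $\lambda=1$ and $\varphi=I$, together with (8), gives
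$$0<r_1S(R_1,\theta_1)\le r_2S(R_2,\theta_1).$$

*Step 4. Raising patience.* Fix the return $R_2$, and index by $i$ the solution for $\theta_i$. The map (7) is increasing in $W$ and in $\theta$. The same value iteration therefore gives $M_1\le M_2$.

If $g_1(w)>0$ and $g_2(w)\le g_1(w)$, then (5) gives the contradiction
$$v'(w-g_2)\le v'(w-g_1)=\theta_1\overline M_1(R_2g_1)<\theta_2\overline M_2(R_2g_2)\le v'(w-g_2).$$
So $g_2\ge g_1$, strictly wherever $g_1>0$. The wealth paths, and hence the invariant distributions, are ordered. Since $S(R_2,\theta_1)>0$, it follows that $S(R_2,\theta_1)<S(R_2,\theta_2)$.

Steps 3 and 4 give
$$r_1S(R_1,\theta_1)<r_2S(R_2,\theta_2). \tag{9}$$
Two equilibrium interest rates would make both sides equal to $\ell(p^*)>0$. Hence there is at most one CSE. Under (F), Theorem 1 supplies one. ∎

**Proof of Proposition 1.** Let $\eta$ equal $0$, $2$ and $4.75$ with probabilities $0.1$, $0.8$ and $0.1$.

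*Step 1.* First take a piecewise linear $v$ with $v(0)=0$. Its slopes are $4.4$ on $(0,1)$, $1$ on $(1,4)$, and $0.8$ on $(4,\infty)$. With $\theta=3R/5$, put
$$\bar s=1/R,\qquad \underline s=(\bar s-0.75)/R,\qquad A=1.32\,\theta,\qquad A'=A+0.1\,\theta(A-0.8).$$
At $R=5/4$ these equal $0.8$, $0.04$, $0.99$ and $1.00425$. For $R$ near $5/4$ we therefore have
$$0<\underline s<0.75<\bar s,\qquad\theta A'<0.8<A<1<A'<4.4 .$$

Let $M$ take the values $4.4,\ A',\ 1,\ A,\ 0.8$ on the five intervals with endpoints
$$0,\quad 1,\quad 1+\underline s,\quad 4+\underline s,\quad 4+\bar s,\quad\infty .$$
Direct substitution shows that $\theta\overline M(Rs)$ equals $A'$ for $s<\underline s$, equals $A$ for $\underline s<s<\bar s$, and is below $0.8$ for $s>\bar s$.

Allocating each unit of wealth to its better use, the agent spends on the first, third and fifth intervals and saves on the second and fourth. Her marginal value is again $M$. Thus a suitable antiderivative of $M$ solves the Bellman equation, and this policy is the unique optimum.

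Savings never exceed $\bar s$. They equal $0$ after the shock $0$ and $\underline s$ after the shock $2$. After the shock $4.75$, they equal $0.75$ if the preceding shock was $0$, and $\bar s$ otherwise. The invariant distribution is therefore unique, with mean savings
$$S(R)=0.8\,\underline s+0.0075+0.09\,\bar s=0.8R^{-2}-0.51R^{-1}+0.0075 .$$
The derivative of $(R-1)S(R)$ at $5/4$ is $-0.0117$. So there are $r_1<r_2$ near $1/4$, and $\ell>0$, such that $B>0$ at $r_1$ and $B<0$ at $r_2$.

*Step 2.* Take regular functions $v_j$, unbounded above and with $v_j(0)=0$, that converge pointwise to $v$. They satisfy (F) by Remark 1. They converge locally uniformly and obey a common linear bound. At $r_1$ and $r_2$, their value functions and policies therefore converge locally uniformly to those of Step 1.

Both $v_j'(5)$ and $v_j'(10)$ tend to $0.8$. For large $j$, Lemma 2 with $m=v_j'(10)$ confines all invariant distributions to $[0,10/\kappa]$. They consequently converge to the distribution of Step 1.

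Fix a large $j$. Every invariant distribution gives $B>0$ at $r_1$ and $B<0$ at $r_2$. By Lemmas 3 and 4, $B<0$ near $0$ and $B>0$ near $\rho$. On compact subintervals of $(0,\rho)$, the possible values of $B$ form a bounded correspondence with a closed graph and nonempty convex values. Each of the three sign changes therefore yields a zero, and Lemma 6 gives three CSE. ∎

### A.5 Proof of Theorem 4

The mean endowment is unchanged, so Lemma 6 gives the goods prices $p^*$ in both economies. The change replaces $\eta$ by $\lambda\eta$. Measuring money in units of $\lambda$ restores the income $\eta$ and replaces $v$ by $v(\lambda\,\cdot)/\lambda$. It leaves marginal utility unchanged.

Let $C_\lambda(r)$ be long-run mean spending in the original units. Lemma 8 with $R_1=R_2$ and $\varphi=I$ gives $C_\lambda(r)\ge C_1(r)$. Let $r_\lambda$ and $r_1$ be the two equilibrium rates. If $r_\lambda>r_1$, then (8) and (9) give
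$$p^*\cdot\bar y=C_\lambda(r_\lambda)\ge C_1(r_\lambda)>C_1(r_1)=p^*\cdot\bar y,$$
a contradiction. ∎
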